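\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[centering,totalwidth=410pt,totalheight=620pt]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem*{Thm*}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Exs}[Thm]{Examples}
\newtheorem{Rk}[Thm]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\UU}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\D}{\mathrm D}
\newcommand{\dd}{\mathsf d}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Kl}{\mathcal K\mathrm l}
\newcommand{\DPsh}{\mathcal{DP}\mathrm{sh}}
\newcommand{\kmod}{k\text{-}\mathcal M\mathrm{od}}
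\newcommand{\Poly}{\mathcal P\mathrm{oly}}
\newcommand{\spn}[1]{\langle{#1}\rangle}
\newcommand{\thg}{{\mathord{\text{--}}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\colim}{colim}

\begin{document}

\title[A single model for cartesian differential categories]{A single model containing every small\\ cartesian differential category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garner and Lemay embedded each small cartesian differential category
fully into the co-Kleisli category of a model of intuitionistic
differential linear logic, the model being built from the category at
hand. We show that one model serves for all of them. Over any
commutative rig $k$, it is the category of $k$-modules with three
linear operators, subject to no relations, of which two act on tensor
products diagonally and the third by the Leibniz rule. Our embeddings
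also preserve exponentials, so that every small model of the
differential $\lambda$-calculus is a full cartesian closed subcategory
of one fixed model.

The result is sharp in two ways. For $k\neq0$, with $m$ operators of
the first kind and $n$ of the second, it holds exactly when
$m\geqslant2$ and $n\geqslant1$. Moreover, smallness can be weakened to
a density condition which holds for the co-Kleisli category of every
accessible differential modality, and which under Vop\v enka's
principle is necessary as well as sufficient.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper combines two kinds of representation theorem. The first
belongs to the categorical study of differentiation, in which smooth
maps are axiomatised by \emph{cartesian differential
categories}~\cite{BCS09}, and linear maps by monoidal categories with a
comonad called a \emph{differential modality}~\cite{BCS06}. One passes
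from the linear to the smooth by the co-Kleisli construction, and the
\emph{embedding theorem} of Garner and Lemay~\cite[Theorem~8.7]{GL}
says that every small cartesian differential category $\A$ is a full
subcategory of one obtained in this way. The monoidal category they use
is a model of intuitionistic differential linear logic: the category
$\DPsh(\A)$ of \emph{differential presheaves} on $\A$.

The second kind goes back to Hedrl\'in and Pultr~\cite{HP}, and asserts
that a single elementary category, such as that of sets with two
endofunctions, contains every small category as a full subcategory.
The target here is chosen before the category to be represented,
whereas $\DPsh(\A)$ has the whole of $\A$ in its definition. Our
purpose is to strengthen the embedding theorem to a statement of the
second kind.

The target is easily described. Fix a commutative rig $k$ of scalars,
and let $\UU$ be the category of $k$-modules equipped with three
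arbitrary linear operators $s$, $t$ and $\partial$. On a tensor
product, let these act as $s\otimes s$, $t\otimes t$ and
$\partial\otimes1+1\otimes\partial$. The differential modality
$QX=\bigoplus_{x\in X}\mathrm{Sym}(X)$ of~\cite{GL} lifts to $\UU$, and
makes it a model of intuitionistic differential linear logic. A map
$X\to Y$ of the co-Kleisli category $\Kl(\UU)$ is a function together
with a sequence of formal higher derivatives, which commutes with $s$
and $t$, and carries the vector field $\partial$ on $X$ to the vector
field $\partial$ on $Y$. Our main result is the following.

\begin{Thm*}
Every small $k$-linear cartesian differential category has a full,
structure-preserving embedding into $\Kl(\UU)$, which moreover
preserves all the exponentials that it has.
\end{Thm*}

As usual in this subject, the evaluation map of an exponential is
required to be linear in the function argument. In particular, every
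small categorical model of the differential
$\lambda$-calculus~\cite{BEM,ER} occurs as a full cartesian closed
subcategory of $\Kl(\UU)$.

We deduce this from a stronger fact about linear maps: each of the
models $\DPsh(\A)$ is itself a full subcategory of $\UU$, closed under
the tensor product and the modality (Theorem~\ref{thm:linear}). This
also lets us treat large categories. We call a cartesian differential
category \emph{bounded} if it has a small dense subcategory whose
tangent maps are jointly epimorphic (Definition~\ref{def:bounded}).
Convenient vector spaces form an example, as does the co-Kleisli
category of any accessible differential modality. Every bounded
category embeds into $\Kl(\UU)$, with preservation of the exponentials
whose exponents lie in any prescribed set. Our second result says that
neither the operators nor the size condition can be improved upon.

\begin{Thm*}
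Let $k\neq0$. The analogue of $\Kl(\UU)$ with $m$ diagonal and $n$
Leibniz operators contains every small cartesian differential category
if and only if $m\geqslant2$ and $n\geqslant1$. If Vop\v enka's
principle holds, then the cartesian differential categories which embed
into $\Kl(\UU)$ are exactly the bounded ones.
\end{Thm*}

The last assertion is the only place where a large cardinal hypothesis
is used.

We now indicate how the embedding is found. Given a presheaf $P$ on
$\A$ and a large set $V$ of variable names, the expressions
$\xi(v_1,\dots,v_n)$ with $\xi$ an element of $P$ form a module $P[V]$.
The operators $s$ and $t$ will act on it by substitution, and
$\partial$ by differentiation. The difficulty is that $\A$ may have any
cardinality, while two substitutions generate only countably many
others. What we prove (Theorem~\ref{thm:definable}) is that countably
many substitutions can be chosen so that any function on expressions
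which respects their \emph{kernels} is itself given by an expression,
possibly with parameters. For fullness it would be enough to handle
functions which commute with the substitutions; it is the statement
about kernels which gives the exponentials.

Several ingredients have precedents. Ladders on ordinals of countable
cofinality were used to obtain rigidity by Vop\v enka, Pultr and
Hedrl\'in~\cite{VPH}, and in combination with stationary sets by
Shelah~\cite{Shelah}. The reduction from countably many operations to
two is Banach's proof~\cite{Banach} of a theorem of Sierpi\'nski.
Trnkov\'a and Sichler~\cite{TS} constructed limit-preserving full
embeddings into unary algebras, with a number of operations depending
on the category embedded. Closest to our method is the work of Kamio
and Hora~\cite{KH}, who produce a proper class of quotients of a topos
of monoid actions by evaluating finitary functors at suitably rigid
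structures and tracking the supports of elements. Our
Proposition~\ref{prop:rigid} plays the part of their rigidity theorem,
with an arbitrary $\A$ in place of the theory of an inhabited object.
None of these results concerns exponentials or differential structure.

The paper is arranged as follows. Section~\ref{sec:background}
collects what we need from~\cite{GL}, and Section~\ref{sec:operators}
constructs the model $\UU$. Section~\ref{sec:terms} contains the
combinatorics of substitutions, which Section~\ref{sec:linear} applies
to embed $\DPsh(\A)$ into $\UU$. The embedding theorem is proved in
Section~\ref{sec:embedding}, and its sharpness in
Section~\ref{sec:sharp}.

\section{Differential categories and differential presheaves}
\label{sec:background}

This section fixes notation and states the known results on which we
rely. Throughout, $k$ is a commutative rig, and categories are locally
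small.

\subsection{Cartesian differential categories}
By a \emph{cartesian differential category} we mean a $k$-linear one in
the sense of~\cite[Definition~2.4]{GL}. It has finite products, its
hom-sets are $k$-modules, and each $f\colon A\to B$ has a differential
$\D f\colon A\times A\to B$ which is $k$-linear in its second argument.
On putting $Tf=(f\pi_0,\D f)$, the chain rule reads
$\D(gf)=\D g\circ Tf$. We write $f^{(r)}\colon A\times A^r\to B$ for
the $r$th derivative~\cite[Definition~3.1]{GL}.

An \emph{embedding} is a fully faithful functor $E$ which is $k$-linear
on homs, preserves finite products, and satisfies
$E(\D f)=\D(Ef)\circ(E\pi_0,E\pi_1)$. An \emph{exponential} is an
object $C^A$ with a map $\ev\colon A\times C^A\to C$ which has the
usual universal property and satisfies
\begin{equation}\label{eq:evlinear}
\D\ev(f,g,0,g')=\ev(f,g')\ .
\end{equation}
This implies that $\ev$ is $k$-linear in its second argument. When all
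exponentials exist, we have a \emph{cartesian closed differential
category}~\cite[Definition~2.9]{GL}.

\subsection{Differential modalities}
Let $\V$ be a symmetric monoidal $k$-linear category with finite
biproducts. A \emph{differential modality} on $\V$ is a comonad
$(!,\varepsilon,\delta)$ with natural maps $e\colon{!X}\to I$,
$\Delta\colon{!X}\to{!X}\otimes{!X}$ and
$\dd\colon{!X}\otimes X\to{!X}$, subject to the equations
of~\cite[Definitions~4.1 and~4.3]{GL}. Two of these are the product
rule and the chain rule, in which $\mathrm{sw}$ denotes the symmetry:
\begin{equation}\label{eq:rules}
\begin{aligned}
\Delta\dd&=\bigl((1\otimes\dd)+(\dd\otimes1)(1\otimes\mathrm{sw})\bigr)(\Delta\otimes1)\ ,\\
\delta\dd&=\dd(\delta\otimes\dd)(\Delta\otimes1)\ .
\end{aligned}
\end{equation}
The modality is \emph{monoidal} exactly when the \emph{storage maps}
$e\colon{!0}\to I$ and
$({!\pi_0}\otimes{!\pi_1})\Delta\colon{!(X\oplus Y)}\to{!X}\otimes{!Y}$
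are invertible~\cite[\S4.1]{GL}. If in addition $\V$ is monoidal
closed, we call it a \emph{model}.

The co-Kleisli category, which we write as $\Kl(\V)$, is a cartesian
differential category, with structure defined from the biproducts and
the maps above. When $\V$ is a model, $\Kl(\V)$ has exponentials
$Y^X=[{!X},Y]$; see~\cite[Proposition~4.4]{GL}.

The category $\kmod$ is a model under the modality $Q$
of~\cite[Definition~4.8]{GL}. The module $QX$ is generated by symbols
$\spn{x_0,\dots,x_r}$, for $r\geqslant0$ and $x_i\in X$, subject to
symmetry and multilinearity in $x_1,\dots,x_r$. In particular, $Q$
preserves filtered colimits. For $J\subseteq[r]=\{1,\dots,r\}$, let
$\spn{x_J}$ be the generator whose entries are $x_0$ followed by the
$x_j$ with $j\in J$. Then
\begin{gather*}
\Delta\spn{x_0,\dots,x_r}=\sum_{J\subseteq[r]}\spn{x_J}\otimes\spn{x_{[r]\setminus J}}\ ,\qquad
\dd(\spn{x_0,\dots,x_r}\otimes x)=\spn{x_0,\dots,x_r,x}\ ,\\
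\delta\spn{x_0,\dots,x_r}=\sum_{[r]=J_1|\cdots|J_l}\spn{\spn{x_0},\spn{x_{J_1}},\dots,\spn{x_{J_l}}}\ ,
\end{gather*}
the last sum being over unordered partitions. We also have
$e\spn{x_0}=1$, $\varepsilon\spn{x_0}=x_0$ and
$\varepsilon\spn{x_0,x_1}=x_1$, and $e$ and $\varepsilon$ vanish on all
other generators.

\subsection{Differential presheaves}
Let $\A$ be a small cartesian differential category. A \emph{presheaf}
will be any functor $P\colon\A^{\mathrm{op}}\to\kmod$, and we write
$\xi\cdot f$ for $Pf(\xi)$. A \emph{differential
presheaf}~\cite[Definition~8.8]{GL} has in addition $k$-linear maps
$\D\colon PA\to P(A\times A)$ such that $\D\xi\cdot(f,g)$ is $k$-linear
in $g$, and
\begin{gather*}
\D(\xi\cdot f)=\D\xi\cdot Tf\ ,\qquad
\D\D\xi\cdot(f,g,0,h)=\D\xi\cdot(f,h)\ ,\\
\D\D\xi\cdot(f,g,h,0)=\D\D\xi\cdot(f,h,g,0)\ .
\end{gather*}
With the natural transformations commuting with $\D$, these form a
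category $\DPsh(\A)$. It contains the representables $yA=\A(\thg,A)$.

\begin{Thm}[{\cite[\S8.4 and Example~7.13]{GL}}]\label{thm:GL}
Let $\A$ be a small cartesian differential category.
\begin{enumerate}[(i)]
\item $\DPsh(\A)$ is a model, whose monoidal structure and modality $Q$
are computed pointwise from those of $\kmod$. The differential is zero
on the unit, and
\begin{align*}
\D(\xi\otimes\xi')&=\D\xi\otimes(\xi'\cdot\pi_0)+(\xi\cdot\pi_0)\otimes\D\xi'\ ,\\
\D\spn{\xi_0,\dots,\xi_r}&=\spn{\xi_0\cdot\pi_0,\dots,\xi_r\cdot\pi_0,\D\xi_0}
+\textstyle\sum_{i=1}^r\spn{\xi_0\cdot\pi_0,\dots,\D\xi_i,\dots,\xi_r\cdot\pi_0}\ .
\end{align*}
\item Evaluation at $\spn{1_A}$ is a bijection
$\DPsh(\A)(QyA,P)\to PA$.
\item There is an embedding $y\colon\A\to\Kl(\DPsh(\A))$, given on maps
by $yf\spn{g_0,\dots,g_r}=f^{(r)}(g_0,\dots,g_r)$.
\end{enumerate}
\end{Thm}

We will need one internal hom explicitly. For a presheaf $P$, write
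$P^A$ for the presheaf $P(A\times\thg)$. If $P$ is differential, then
$\zeta\in P(A\times B)$ has partial derivatives determined by
\[
\D_1\zeta\cdot(f,f',g)=\D\zeta\cdot(f,g,f',0)\quad\text{and}\quad
\D_2\zeta\cdot(f,g,g')=\D\zeta\cdot(f,g,0,g')\ .
\]
By the chain rule, $\D_1$ is a natural transformation
$P^A\to P^{A\times A}$.

\begin{Lemma}\label{lem:hom}
The internal hom $[QyA,P]$ is $P^A$ with the differential $\D_2$. Its
evaluation map $\ev\colon P^A\otimes QyA\to P$ sends
$\zeta\otimes\spn f$ to $\zeta\cdot(f,1)$.
\end{Lemma}
\begin{proof}
Theorem~\ref{thm:GL}(ii) and the storage isomorphism give bijections
\[
[QyA,P]B\cong\DPsh(\A)(QyB\otimes QyA,P)\cong\DPsh(\A)(Qy(A\times B),P)\cong P(A\times B)\ ,
\]
whose composite sends $h$ to
$\bar h=\ev((h\cdot\pi_1)\otimes\spn{\pi_0})$. This is $k$-linear and
natural in $B$, and $\bar h\cdot(f,1)=\ev(h\otimes\spn f)$. As $\ev$
commutes with $\D$, we have
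\[
\D\bar h\cdot(f,g,f',g')=\ev\bigl((\D h\cdot(g,g'))\otimes\spn f\bigr)+\ev\bigl((h\cdot g)\otimes\spn{f,f'}\bigr)\ ,
\]
and taking $f'=0$ gives $\D_2\bar h=\overline{\D h}$.
\end{proof}

\section{Modules with operators}\label{sec:operators}

In this section we construct the fixed model. With a view to
Section~\ref{sec:sharp}, we allow any finite number of operators.

\begin{Defn}\label{def:U}
Let $\UU_{m,n}$ be the category of $k$-modules equipped with linear
endomorphisms $s_1,\dots,s_m$ and $\partial_1,\dots,\partial_n$, and of
the linear maps commuting with these. Let $s$ stand for any $s_i$ and
$\partial$ for any $\partial_j$. They act on $k$ as $1$ and $0$; on
$X\otimes Y$ as $s\otimes s$ and $\partial\otimes1+1\otimes\partial$;
and on $QX$ by
\begin{align*}
s\spn{x_0,\dots,x_r}&=\spn{sx_0,\dots,sx_r}\ ,\\
\partial\spn{x_0,\dots,x_r}&=\spn{x_0,\dots,x_r,\partial x_0}+\textstyle\sum_{i=1}^r\spn{x_0,\dots,\partial x_i,\dots,x_r}\ .
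\end{align*}
We write $\UU$ for $\UU_{2,1}$, and $s,t,\partial$ for its operators.
\end{Defn}

\begin{Prop}\label{prop:model}
With these actions, the monoidal structure and the modality of $\kmod$
lift to $\UU_{m,n}$, and make it a model.
\end{Prop}
\begin{proof}
The symmetric monoidal $k$-linear structure and the functor $Q$ clearly
lift. Since $\UU_{m,n}$ is a variety whose colimits are formed as in
$\kmod$, each $(\thg)\otimes X$ is cocontinuous and so has a right
adjoint. It is now enough to see that
$e,\varepsilon,\dd,\Delta,\delta$ commute with the operators, for the
axioms and the invertibility of the storage maps are then inherited
from $\kmod$. They commute with $s$ by naturality, and the formulae
show at once that $e$, $\varepsilon$ and $\dd$ commute with $\partial$.

We check $\Delta\partial=\partial\Delta$, and afterwards
$\delta\partial=\partial\delta$, on generators by induction on their
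length. For length one, we have
\begin{align*}
\Delta\partial\spn x&=\spn{x,\partial x}\otimes\spn x+\spn x\otimes\spn{x,\partial x}=\partial\Delta\spn x\ ,\\
\delta\partial\spn x&=\spn{\spn x,\spn{x,\partial x}}=\partial\delta\spn x\ .
\end{align*}
A longer generator is $\dd(q\otimes x)$ with $q$ shorter. Write the
first equation of~\eqref{eq:rules} as $\Delta\dd=h(\Delta\otimes1)$.
Since $h$ commutes with $\partial$, the inductive hypothesis gives
\[
\Delta\partial\dd(q\otimes x)=h(\Delta\otimes1)\partial(q\otimes x)=\partial h(\Delta q\otimes x)=\partial\Delta\dd(q\otimes x)\ .
\]
Similarly, since $\Delta q$ is a sum of tensors of generators no longer
than $q$, we have
\[
\delta\partial\dd(q\otimes x)=\dd(\delta\otimes\dd)\partial(\Delta q\otimes x)=\partial\dd(\delta\otimes\dd)(\Delta q\otimes x)=\partial\delta\dd(q\otimes x)\ .\qedhere
\]
\end{proof}

Thus $\Kl(\UU_{m,n})$ is a cartesian closed differential category. On
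writing $f^{(r)}(x_0,\dots,x_r)$ for $f\spn{x_0,\dots,x_r}$, a map
$X\to Y$ in it becomes a sequence of functions
$f^{(r)}\colon X\times X^r\to Y$, symmetric and multilinear in their
last $r$ variables, such that
\begin{equation}\label{eq:kleisli}
\begin{aligned}
sf^{(r)}(x_0,\dots,x_r)&=f^{(r)}(sx_0,\dots,sx_r)\ ,\\
\partial f^{(r)}(x_0,\dots,x_r)&=f^{(r+1)}(x_0,\dots,x_r,\partial x_0)+\textstyle\sum_{i=1}^rf^{(r)}(x_0,\dots,\partial x_i,\dots,x_r)\ .
\end{aligned}
\end{equation}

\begin{Rk}
If $k$ is an algebraically closed field of characteristic zero, then
$QX$ is the cofree cocommutative coalgebra on
$X$~\cite[Examples~4.7(iv)]{GL}, and this remains true in $\UU$.
Indeed, $\UU$ is the category of modules over the cocommutative
bialgebra $H=k\langle s,t,\partial\rangle$ with $s,t$ grouplike and
$\partial$ primitive. Let $C$ be a cocommutative comonoid in $\UU$, and
$\tilde f\colon C\to QX$ the coalgebra map lifting a map
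$f\colon C\to X$ of $\UU$. Then $h\otimes c\mapsto\tilde f(hc)$ and
$h\otimes c\mapsto h\tilde f(c)$ are coalgebra maps $H\otimes C\to QX$
with the same composite with $\varepsilon$, so that $\tilde f$ lies in
$\UU$. Over such a field, therefore, our embeddings land in a model
with the free exponential.
\end{Rk}

\section{Terms and substitutions}\label{sec:terms}

In this section we fix a small cartesian differential category $\A$,
and show that countably many substitutions suffice to recognise the
functions on terms which come from elements of presheaves. The
differential will not be used until the next section.

\subsection{Terms and their supports}
Let $V$ be a set, whose elements we call \emph{names}. A
\emph{variable} over $V$ is a pair, written $v^A$, of a name $v$ and an
object $A\in\A$, its \emph{type}. For a finite set $\Gamma$ of
variables, let $A_\Gamma$ be the product of their types, taken in some
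chosen order.

\begin{Defn}
For a presheaf $P$, let $P[V]$ be the filtered colimit
$\colim_\Gamma P(A_\Gamma)$, taken along the projections. We abbreviate
$(yA)[V]$ to $A[V]$, and call its elements \emph{terms} of type $A$. If
$\xi\in PA$, and $x\in A[V]$ is represented by
$f\colon A_\Gamma\to A$, then $\xi(x)\in P[V]$ is the element
represented by $\xi\cdot f$.
\end{Defn}

Variables are terms, $(A\times B)[V]=A[V]\times B[V]$, and
$(\xi\cdot f)(x)=\xi(f(x))$. Every element of $P[V]$ is $\xi(\vec v)$
for some list $\vec v$ of distinct variables. For a given list, $\xi$
is unique, since the projections have sections obtained by inserting
zeroes. We may thus regard $P[W]$ as a submodule of $P[V]$ when
$W\subseteq V$.

A \emph{substitution} $\sigma\colon V\rightsquigarrow W$ assigns to
each variable over $V$ a term of the same type over $W$. It induces
$k$-linear maps $\sigma\colon P[V]\to P[W]$ by
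$\xi(\vec v)\mapsto\xi(\sigma\vec v)$. We then have
$\sigma(\xi(x))=\xi(\sigma x)$ for all terms $x$, so that substitutions
compose and act functorially. A partial function $h$ from $V$ to $W$
gives a substitution, which we call a \emph{renaming}: it sends $v^A$
to $(hv)^A$ if $hv$ is defined, and to $0$ otherwise. An injective
total function acts injectively, having a partial left inverse.

We think of $P^A[V]$ as the module of elements of $PA$ \emph{with
parameters} from $V$. Write $a=\zeta(\thg,w)$ for its element
determined by $\zeta\in P(A\times B)$ and $w\in B[V]$, and for
$x\in A[V]$ put $a(x)=\zeta(x,w)\in P[V]$. Then
\begin{equation}\label{eq:substparam}
\sigma(a(x))=(\sigma a)(\sigma x)\ .
\end{equation}
Each $f\colon A'\to A$ induces a map $a\mapsto a\cdot f$ from $P^A[V]$
to $P^{A'}[V]$, with $(a\cdot f)(x)=a(f(x))$. We identify
$P^A[\emptyset]$ with $PA$.

\begin{Lemma}\label{lem:support}
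Let $P$ be a presheaf.
\begin{enumerate}[(i)]
\item Each $p\in P[V]$ lies in $P[W]$ for a least set $W=\supp p$,
which is finite. Substitutions which agree on the variables with names
in $\supp p$ agree on $p$.
\item If $h$ is a renaming, then $\supp(hp)\subseteq h(\supp p)$, with
equality if $h$ is defined and injective on $\supp p$.
\item Let $a,a'\in P^{A_1\times\dots\times A_n}[V]$, and let
$v_1,\dots,v_n$ be distinct names outside $\supp a\cup\supp a'$. If $a$
and $a'$ take the same value at $(v_1^{A_1},\dots,v_n^{A_n})$, then
$a=a'$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $1_W$ be the partial identity with domain $W$. We have $p\in P[W]$
just when $1_Wp=p$; this holds for some finite $W$; and
$1_W1_{W'}=1_{W\cap W'}$. This gives~(i). The inclusion in~(ii) is
clear. If $h$ is defined and injective on $\supp p$, then $p=h'hp$ for
a renaming $h'$, so that $\supp(hp)$ has at least as many elements as
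$\supp p$. For~(iii), write $a=\zeta(\thg,\vec w)$ and
$a'=\zeta'(\thg,\vec w)$, where $\vec w$ lists distinct variables with
names in $\supp a\cup\supp a'$. Then $\zeta$ and $\zeta'$ agree on a
list of distinct variables, and so are equal.
\end{proof}

\subsection{Functions which commute with substitutions}
Fix a regular cardinal $\lambda\geqslant2^{\aleph_0}$ which is at least
the number of maps of $\A$, and let $N$ be the set of non-empty finite
subsets of $\lambda$. A substitution $N\rightsquigarrow N$ is extended
to any disjoint union $N\sqcup W$ by fixing the variables over $W$.

\begin{Prop}\label{prop:rigid}
There is a countable set $\Theta$ of substitutions
$N\rightsquigarrow N$ with the following property. Let $P$ be a
presheaf, $A\in\A$, and $W$ a set. If a function
$G\colon A[N]\to P[N\sqcup W]$ commutes with every member of $\Theta$,
then there is $a\in P^A[W]$ with $G(x)=a(x)$ for all $x$.
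\end{Prop}
\begin{proof}
Let $\Lambda$ be the set of ordinals below $\lambda$ of cofinality
$\omega$. It is a disjoint union of $\lambda$ stationary
sets~\cite[Lemma~8.8]{Jech}. There are at most $\lambda$ pairs $(A,x)$
with $A\in\A$ and $x\in A[N]$, so we may choose pairwise disjoint
stationary sets $\Lambda_{A,x}\subseteq\Lambda$ indexed by all these
pairs. For $\gamma\in\Lambda$, choose a strictly increasing sequence
$(\ell_n\gamma)_{n<\omega}$ with supremum $\gamma$; for the other
$\gamma<\lambda$, put $\ell_n\gamma=\gamma$. Fix also a name $o\in N$.
We take $\Theta$ to consist of the identity together with:
\begin{itemize}
\item the renaming $\rho$ with $\rho u=u\setminus\{\min u\}$, undefined
on singletons;
\item for each $n$, the renaming $\ell_n$ which sends $u$ to its image
under $\ell_n$;
\item the substitutions $\eta$ and $\eta'$ which send $\{\gamma\}^A$,
for $\gamma\in\Lambda_{A,x}$, to $x$ and to $o^A$ respectively, and
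send all other variables to $0$.
\end{itemize}
Let $G$ commute with these, and put $S(u)=N\cap\supp G(u^A)$.

We first show, by induction on $\min u$, that
\begin{equation}\label{eq:lower}
w\in S(u)\quad\Longrightarrow\quad\min w\geqslant\min u\ .
\end{equation}
Given $\beta<\min u$, put $u'=u\cup\{\beta\}$. Then
$G(u^A)=\rho G(u'^A)$, so by Lemma~\ref{lem:support}(ii) we have
$w=\rho w'$ for some $w'\in S(u')$. By induction,
$\min w>\min w'\geqslant\beta$. As $\beta$ was
arbitrary,~\eqref{eq:lower} follows.

Since $\lambda$ is regular and uncountable, the set
\[
K=\{\gamma<\lambda:\ w\subseteq\gamma\text{ whenever }\alpha<\gamma\text{ and }w\in S(\{\alpha\})\}
\]
is closed and unbounded. We next show that
\begin{equation}\label{eq:pinned}
\gamma\in K\cap\Lambda\ \text{ and }\ w\in S(\{\gamma\})\quad\Longrightarrow\quad w=\{\gamma\}\ .
\end{equation}
The set $M=\{\gamma\}\cup\bigcup S(\{\gamma\})$ is finite, so we may
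take $n$ so large that $\alpha<\ell_n\beta$ whenever $\alpha<\beta$ in
$M$. As $\ell_n\alpha\leqslant\alpha$, the function $\ell_n$ is
injective on $M$, and hence the renaming $\ell_n$ is injective on
$S(\{\gamma\})$. By Lemma~\ref{lem:support}(ii),
$\ell_nw\in S(\{\ell_n\gamma\})$. Since $\ell_n\gamma<\gamma$ and
$\gamma\in K$, this gives $\ell_nw\subseteq\gamma$. An element
$\beta>\gamma$ of $w$ would have $\ell_n\beta>\gamma$, so there is
none. Together with~\eqref{eq:lower}, this proves~\eqref{eq:pinned}.

Now let $x\in A[N]$, and choose $\gamma\in K\cap\Lambda_{A,x}$.
By~\eqref{eq:pinned}, we can write
\[
G(\{\gamma\}^A)=\zeta(\{\gamma\}^A,\vec v,\vec w)\ ,
\]
where the variables $\vec v$ have name $\{\gamma\}$ and types other
than $A$, and the variables $\vec w$ have names in $W$. Put
$a=\zeta(\thg,\vec0,\vec w)\in P^A[W]$. Applying $\eta$ and $\eta'$
gives $G(x)=a(x)$ and $G(o^A)=a(o^A)$. By
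Lemma~\ref{lem:support}(iii), the second equation shows that $a$ does
not depend on $x$.
\end{proof}

\subsection{Functions which respect kernels}
A function $x\mapsto a(x)$ need not commute with a substitution which
moves its parameters. However, by~\eqref{eq:substparam}, it does have
the following property.

\begin{Defn}
A function $F\colon A[V]\to P[V]$ is \emph{compatible} with a
substitution $\sigma\colon V\rightsquigarrow W$ if $\sigma x=\sigma x'$
implies $\sigma F(x)=\sigma F(x')$.
\end{Defn}

We now show that this property characterises such functions. The idea
is to take uncountably many copies of $N$, so that most copies avoid
the parameters, and to single out individual copies by means of
rational intervals.

\begin{Thm}\label{thm:definable}
Let $V=\mathbb R\times N$. There is a countable set $\Sigma$ of
substitutions $V\rightsquigarrow V$ such that, for any presheaf $P$ and
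any $A\in\A$, each function $F\colon A[V]\to P[V]$ compatible with all
members of $\Sigma$ is of the form $x\mapsto a(x)$ for a unique
$a\in P^A[V]$.
\end{Thm}
\begin{proof}
Uniqueness is Lemma~\ref{lem:support}(iii). For existence we need some
notation. If $p$ is an element over $N\sqcup V$, let $\col p$ be the
finite set of $r\in\mathbb R$ such that $\supp p$ meets
$\{r\}\times N$. Let $\iota_r\colon N\sqcup V\to V$ send $u\in N$ to
$(r,u)$ and fix $V$. Let $\mu_r\colon V\to N\sqcup V$ send each $(r,u)$
to $u$ and fix the other names, so that $\iota_r\mu_r=1$. For
$x\in A[N]$, we write $x_r$ for $\iota_rx$.

Choose a bijection $b\colon N\to V$. Below, $I$ and $J$ range over
non-empty open intervals with rational endpoints. We use the following
substitutions:
\begin{itemize}
\item for $I\cap J=\emptyset$ and $\theta\in\Theta$, the substitution
$\sigma_{I,J,\theta}\colon V\rightsquigarrow N\sqcup V$ which sends
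$(r,u)^B$ to $\theta(u^B)$ if $r\in I$, to $u^B$ if $r\in J$, and to
itself otherwise;
\item the renaming $\sigma_I\colon V\to V$ which sends $(r,u)$ to
$b(u)$ if $r\in I$, and to itself otherwise.
\end{itemize}
We obtain $\Sigma$ on following those of the first kind by a bijection
$N\sqcup V\to V$, which has no effect on compatibility. Let $F$ be
compatible with all of these, and put
\[
G_r(x)=\mu_rF(x_r)\in P[N\sqcup V]\qquad\text{for $x\in A[N]$ and $r\in\mathbb R$.}
\]

\emph{Step 1.} We claim that, for $\theta\in\Theta$ and $r\neq r'$,
\begin{equation}\label{eq:exchange}
r'\notin\col F(x_r)\ \text{ and }\ r\notin\col F((\theta x)_{r'})
\quad\Longrightarrow\quad\theta G_r(x)=G_{r'}(\theta x)\ .
\end{equation}
Choose disjoint intervals $I\ni r$ and $J\ni r'$ which contain no point
of $\col F(x_r)\cup\col F((\theta x)_{r'})$ other than $r$ and $r'$,
and let $\sigma=\sigma_{I,J,\theta}$. Both $x_r$ and $(\theta x)_{r'}$
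are sent by $\sigma$ to $\theta x$, whence
$\sigma F(x_r)=\sigma F((\theta x)_{r'})$. By the hypotheses, $\sigma$
agrees with $\theta\mu_r$ on the variables with names in
$\supp F(x_r)$, and with $\mu_{r'}$ on those with names in
$\supp F((\theta x)_{r'})$. This proves~\eqref{eq:exchange}.

\emph{Step 2.} We claim that, for fixed $x$, the element $G_r(x)$ is
the same for all but countably many $r$. Let $r$ and $r'$ lie outside
the countable set
$\mathbb Q\cup\bigcup_{q\in\mathbb Q}\col F(x_q)$. Choose a rational
$q$ outside the finite set $\col F(x_r)\cup\col F(x_{r'})$. Two
applications of~\eqref{eq:exchange} with $\theta=1$ give
$G_r(x)=G_q(x)=G_{r'}(x)$.

Write $G(x)$ for this common value, and call $r$ \emph{good} for $x$ if
$G_r(x)=G(x)$. For such an $r$ we have
\begin{equation}\label{eq:good}
F(x_r)=\iota_rG(x)\qquad\text{and hence}\qquad\col F(x_r)\subseteq\{r\}\cup\col G(x)\ .
\end{equation}

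\emph{Step 3.} Given $x$ and $\theta$, choose distinct $r,r'$ outside
$\col G(x)\cup\col G(\theta x)$, with $r$ good for $x$ and $r'$ good
for $\theta x$. By~\eqref{eq:good}, the hypotheses
of~\eqref{eq:exchange} hold, and so $\theta G(x)=G(\theta x)$.
Proposition~\ref{prop:rigid}, with $W=V$, now provides $a\in P^A[V]$
with $G(x)=a(x)$ for all $x\in A[N]$. Applying $\iota_r$, we find that
\[
F(x_r)=a(x_r)\qquad\text{whenever $r$ is good for $x$.}
\]

\emph{Step 4.} Finally, let $x\in A[V]$ be arbitrary, and put
$x'=b^{-1}x\in A[N]$. Choose an interval $I$ disjoint from
$\col x\cup\col F(x)\cup\col a$, and then some $r\in I$ which is good
for $x'$. The renaming $\sigma_I$ fixes $x$, $F(x)$ and $a$, and sends
$x'_r$ to $x$. Therefore
\[
F(x)=\sigma_IF(x)=\sigma_IF(x'_r)=\sigma_I(a(x'_r))=a(x)\ .\qedhere
\]
\end{proof}

\subsection{Two substitutions suffice}
The following is Banach's argument~\cite{Banach}, applied to
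substitutions in place of functions.

\begin{Lemma}\label{lem:banach}
Let $V$ be infinite, and let $\sigma_1,\sigma_2,\dots$ be substitutions
$V\rightsquigarrow V$. There are substitutions
$s,t\colon V\rightsquigarrow V$ with $\sigma_j=t^2s^jts$ for all $j$,
each of which acts as an injective renaming on an infinite subset
of~$V$.
\end{Lemma}
\begin{proof}
Partition $V$ into sets $V_0,V_1,\dots$, and $V_0$ into sets
$W_1,W_2,\dots$, all of the same cardinality as $V$. Let $s$ be a
renaming which maps each $V_j$ bijectively to $V_{j+1}$. For
$j\geqslant1$, let $t$ act on $V_j$ by a bijection with $W_j$. Then
$ts$ is a bijection $V\to V_0$, and so $h_j=ts^jts$ is a bijection
$V\to W_j$. We complete the definition of $t$ by putting
$t((h_jv)^A)=\sigma_j(v^A)$.
\end{proof}

\section{Differential presheaves as modules with operators}
\label{sec:linear}

In this section, we use Theorem~\ref{thm:definable} to exhibit
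$\DPsh(\A)$ as a full subcategory of $\UU$. We keep $\A$, $V$ and
$\Sigma$ as in that theorem.

\subsection{The three operators}
Split $V$ into two sets $V^0$ and $V^1$ of cardinality $\lambda$, and
choose bijections $\tau\colon V\to V^0$ and
$(v\mapsto\dot v)\colon V^1\to V^0$. Let $\nu$ be the substitution
sending every variable to $0$. By Lemma~\ref{lem:banach}, we may fix
$s$ and $t$ such that each member of $\Sigma\cup\{\tau,\nu\}$ is a word
in $s$ and $t$. Having chosen such words, we can let these members act
on any object of $\UU$. We also put $\partial v^A=\dot v^A$ for
$v\in V^1$, and $\partial v^A=0$ for $v\in V^0$.

\begin{Defn}
For a differential presheaf $P$, let $LP\in\UU$ be the module $P[V]$,
with $s$ and $t$ acting by substitution, and with
$\partial(\xi(\vec v))=\D\xi(\vec v,\partial\vec v)$ for each list
$\vec v$ of distinct variables.
\end{Defn}

The operator $\partial$ is well defined because
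$\D(\xi\cdot p)=\D\xi\cdot(p\times p)$ for a projection $p$, and it
vanishes on $P[V^0]$. The chain rule gives
\begin{equation}\label{eq:partial}
\partial(\xi(x))=\D\xi(x,\partial x)
\end{equation}
for every term $x$. Apply this to $\zeta(x,w)$, and split $\D\zeta$
into its two partial derivatives. The result is that, for
$a\in L(P^A)$,
\begin{equation}\label{eq:partialparam}
\partial(a(x))=(\partial a)(x)+(\D_1a)(x,\partial x)\ .
\end{equation}

\begin{Prop}\label{prop:structure}
$L\colon\DPsh(\A)\to\UU$ is a $k$-linear, strong symmetric monoidal
functor, and there is a natural isomorphism $LQ\cong QL$ under which
$L$ preserves $\varepsilon$, $\delta$, $e$, $\Delta$ and $\dd$.
\end{Prop}
\begin{proof}
The structure of $\DPsh(\A)$ is pointwise, $P[V]$ is a filtered colimit
of values of $P$, and the tensor product and $Q$ preserve filtered
colimits of modules. So everything holds for the underlying modules,
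with the comparison isomorphisms
\[
(\xi\otimes\xi')(x)\mapsto\xi(x)\otimes\xi'(x)\quad\text{and}\quad
\spn{\xi_0,\dots,\xi_r}(x)\mapsto\spn{\xi_0(x),\dots,\xi_r(x)}
\]
and the evident one for the unit. These commute with all substitutions.
They commute with $\partial$ because~\eqref{eq:partial} turns the
formulae of Theorem~\ref{thm:GL}(i) into those of
Definition~\ref{def:U}.
\end{proof}

\subsection{Fullness and internal homs}
Both will follow from an analysis of maps $Z\otimes LP\to LR$ for an
arbitrary $Z\in\UU$. Since $k$ need not have negatives, we must take
care never to cancel a summand.

\begin{Lemma}\label{lem:key}
Let $P,R\in\DPsh(\A)$, and let $\Phi\colon Z\otimes LP\to LR$ be a map
in $\UU$. For each $z\in Z$ and $\xi\in PA$ there is a unique
$\varphi_z\xi\in R^A[V]$ with
\begin{equation}\label{eq:phi}
\Phi(z\otimes\xi(x))=(\varphi_z\xi)(x)\qquad\text{for all $x\in A[V]$.}
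\end{equation}
Moreover:
\begin{enumerate}[(i)]
\item $\varphi_z\xi$ is $k$-linear in $z$ and in $\xi$, and
$\varphi_z(\xi\cdot f)=(\varphi_z\xi)\cdot f$;
\item for fixed $\xi$, the assignment $z\mapsto\varphi_z\xi$ is a map
$Z\to L(R^A)$ in $\UU$;
\item $\varphi_z(\D\xi)=\D_1(\varphi_z\xi)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
For any word $\sigma$ in $s$ and $t$, we have
\begin{equation}\label{eq:word}
\sigma\Phi(z\otimes\xi(x))=\Phi(\sigma z\otimes\xi(\sigma x))\ .
\end{equation}
The right side depends on $x$ only through $\sigma x$. Thus
$x\mapsto\Phi(z\otimes\xi(x))$ is compatible with all of $\Sigma$, and
Theorem~\ref{thm:definable} supplies $\varphi_z\xi$. Part~(i) follows
from its uniqueness.

Let $\sigma$ be $s$ or $t$. By~\eqref{eq:substparam}
and~\eqref{eq:word}, the elements $\sigma\varphi_z\xi$ and
$\varphi_{\sigma z}\xi$ take the same value at each term $\sigma x$. By
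Lemma~\ref{lem:banach}, these terms include $v^A$ for infinitely many
names $v$, so the two elements are equal by
Lemma~\ref{lem:support}(iii). Next, apply
$\partial\Phi=\Phi\partial$ to $z\otimes\xi(x)$. In view
of~\eqref{eq:partial} and~\eqref{eq:partialparam}, we get
\begin{equation}\label{eq:leibniz}
(\partial\varphi_z\xi)(x)+(\D_1\varphi_z\xi)(x,\partial x)
=(\varphi_{\partial z}\xi)(x)+(\varphi_z\D\xi)(x,\partial x)\ .
\end{equation}
If $x=v^A$ with $v\in V^0$, then $\partial x=0$, and the second term on
each side vanishes; on the right, this is because it equals
$\Phi(z\otimes\D\xi(x,0))$. As $V^0$ is infinite, we conclude that
$\partial\varphi_z\xi=\varphi_{\partial z}\xi$. This proves~(ii).

For~(iii), replace $z$ by $\tau z$ in~\eqref{eq:leibniz}. By~(ii), the
element $\varphi_{\tau z}\xi=\tau\varphi_z\xi$ lies in $R^A[V^0]$, and
so $\varphi_{\partial\tau z}\xi=\partial\varphi_{\tau z}\xi=0$. This
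time it is the first term on each side which vanishes. Since $\D_1$
commutes with substitutions, we are left with
\[
(\tau\D_1\varphi_z\xi)(v^A,\dot v^A)=(\tau\varphi_z\D\xi)(v^A,\dot v^A)\qquad\text{for all $v\in V^1$.}
\]
Lemma~\ref{lem:support}(iii) gives
$\tau\D_1\varphi_z\xi=\tau\varphi_z\D\xi$, and $\tau$ acts injectively.
\end{proof}

\begin{Thm}\label{thm:linear}
For any small cartesian differential category $\A$, the functor
$L\colon\DPsh(\A)\to\UU$ is fully faithful. It preserves the symmetric
monoidal structure, the differential modality, and the internal homs
$[QyA,R]$. It therefore induces an embedding
$\Kl(\DPsh(\A))\to\Kl(\UU)$ which preserves the exponentials $R^{yA}$.
\end{Thm}
\begin{proof}
A map $\alpha\colon P\to R$ is determined by the elements
$L\alpha(\xi(v^A))=(\alpha\xi)(v^A)$, so $L$ is faithful. Given
$\Phi\colon LP\to LR$, apply Lemma~\ref{lem:key} with $Z=k$. Since
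$\nu$ fixes $1\in k$, it fixes each $\varphi_1\xi$, which therefore
lies in $R^A[\emptyset]=RA$. On such elements $\D_1$ is just $\D$. So
by~(i) and~(iii), $\varphi_1\colon P\to R$ is a map of differential
presheaves, and $L\varphi_1=\Phi$ by~\eqref{eq:phi}. Hence $L$ is full.

By Lemma~\ref{lem:hom}, preservation of $[QyA,R]$ means that, for every
$Z\in\UU$, the function
\begin{equation}\label{eq:transpose}
\UU(Z,L(R^A))\to\UU(Z\otimes LQyA,LR)\ ,\qquad\Psi\mapsto L\ev\circ(\Psi\otimes1)
\end{equation}
is bijective. In the other direction, send $\Phi$ to
$\hat\Phi\colon z\mapsto\varphi_z\spn{1_A}$, which is a map of $\UU$ by
Lemma~\ref{lem:key}(ii). The formula for $\ev$ in Lemma~\ref{lem:hom}
gives $L\ev(a\otimes\spn{1_A}(x))=a(x)$. Thus, if $\Phi$ is the image
of $\Psi$ under~\eqref{eq:transpose}, then $\hat\Phi=\Psi$.

It remains to see that $\hat\Phi$ determines $\Phi$. Suppose that
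$\Phi$ and $\Phi'$ give the same map. By Lemma~\ref{lem:key}(i)
and~(iii), the elements $\xi$ with $\varphi_z\xi=\varphi'_z\xi$ for all
$z$ form a differential subpresheaf of $QyA$. It contains $\spn{1_A}$,
so that by Theorem~\ref{thm:GL}(ii) its inclusion has a section, and it
is the whole of $QyA$. Hence $\Phi=\Phi'$ by~\eqref{eq:phi}.

The other assertions follow from Proposition~\ref{prop:structure},
since the composition, products and differential of a co-Kleisli
category are defined from the structure which $L$ preserves.
\end{proof}

\section{An embedding theorem with a fixed target}\label{sec:embedding}

For a small category, we can now obtain an embedding into $\Kl(\UU)$ by
composing those of Theorems~\ref{thm:GL}(iii) and~\ref{thm:linear}. In
this section, we show that it preserves exponentials, and at the same
time weaken the smallness hypothesis.

\subsection{Bounded cartesian differential categories}

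\begin{Defn}\label{def:bounded}
A \emph{bound} for a cartesian differential category $\B$ is a small
full subcategory $\A$ such that:
\begin{enumerate}[(a)]
\item $\A$ is dense; that is, each natural transformation
$\B(\thg,B)\to\B(\thg,C)$ of set-valued functors on $\A^{\mathrm{op}}$
is composition with a unique map $B\to C$;
\item for each $B\in\B$, the maps $Tg\colon A\times A\to B\times B$,
where $A\in\A$ and $g\colon A\to B$, are jointly epimorphic.
\end{enumerate}
We call $\B$ \emph{bounded} if it has a bound.
\end{Defn}

Any small full subcategory containing a bound $\A$ is again a bound.
This is clear for~(b). For~(a), a natural transformation $\alpha$ on
the larger subcategory is given on $\A$ by a unique $f$. Then
$\alpha(g)h=fgh$ for all $h$ with domain in $\A$, whence
$\alpha(g)=fg$.

\begin{Exs}\label{ex:bounded}
\begin{enumerate}[(i)]
\item A small cartesian differential category is a bound for itself.
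\item The category of convenient vector spaces and smooth
maps~\cite{BET} has the single object $\mathbb R$ as a bound. Indeed, a
function is smooth just when it preserves smooth curves, and each
tangent vector is tangent to a line.
\item Let $!$ be a differential modality on $\V$, and call it
\emph{accessible} if both the category $\V$ and the functor $!$ are so.
In this case $\Kl(\V)$ is bounded. By~\cite[Theorem~2.19]{AR}, there is
a regular $\kappa$ such that $\V$ is $\kappa$-accessible and $!$
preserves $\kappa$-filtered colimits and $\kappa$-presentable objects.
Let $\A$ consist of representatives of the latter, and write a given
$B$ as a $\kappa$-filtered colimit $(c_i\colon A_i\to B)$ in $\V$ of
objects of $\A$. This remains a colimit in $\Kl(\V)$, and is preserved
by $\Kl(\V)(A,\thg)=\V({!A},\thg)$ for each $A\in\A$. So natural
transformations as in~(a) correspond to cocones $(A_i\to C)$, and hence
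to maps $B\to C$. For~(b), the maps $Tc_i=c_i\oplus c_i$ also form a
colimit cocone.
\end{enumerate}
\end{Exs}

\begin{Prop}\label{prop:nerve}
Let $\A$ be a bound for $\B$ which is closed under finite products.
There is an embedding $Y\colon\B\to\Kl(\DPsh(\A))$ with
$YB=\B(\thg,B)$ and $Yf\spn{g_0,\dots,g_r}=f^{(r)}(g_0,\dots,g_r)$. It
preserves every exponential $C^A$ of $\B$ for which $A\in\A$.
\end{Prop}
\begin{proof}
Any finitely many maps of $\B$ lie in a small full subcategory
$\A'\supseteq\A$ closed under finite products. On $\A'$, the assignment
$Y$ is the embedding of Theorem~\ref{thm:GL}(iii) followed by
restriction of presheaves to $\A$, and restriction preserves all the
pointwise structure. So $Y$ is a structure-preserving functor. It is
faithful by density, since $Yf\spn g=fg$.

For fullness, let $\alpha\colon QYB\to YC$ in $\DPsh(\A)$. By density,
there are maps $f_r\colon B^{r+1}\to C$ with
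$\alpha\spn{g_0,\dots,g_r}=f_r(g_0,\dots,g_r)$. Put $f=f_0$. We prove
$f_r=f^{(r)}$ by induction on $r$, which will show that $\alpha=Yf$.
Assume this for $r$. Given $A\in\A$ and
$g=(g_0,\dots,g_r)\colon A\to B^{r+1}$, the maps $\alpha$ and $Yf$ then
agree on
\[
q=\spn{g_0\pi_0,g_1\pi_1,\dots,g_r\pi_1}\in(QYB)(A\times A)\ ,
\]
and therefore also on
\[
\D q\cdot(\pi_0,\pi_0,\pi_1,0)=\spn{g_0\pi_0,\dots,g_r\pi_0,\D g_0}\ .
\]
This says that $f_{r+1}\circ p\circ Tg=f^{(r+1)}\circ p\circ Tg$, where
$p=1\times\pi_0\colon B^{r+1}\times B^{r+1}\to B^{r+1}\times B$. The
maps $Tg$ are jointly epimorphic and $p$ has a section, so
$f_{r+1}=f^{(r+1)}$.

Finally, let $C^A$ be an exponential with $A\in\A$.
By~\eqref{eq:evlinear} and the chain rule, the natural bijections
$g\mapsto\ev(1\times g)$ are $k$-linear and carry $\D$ to $\D_2$. They
thus form an isomorphism $Y(C^A)\cong(YC)^A$ in $\DPsh(\A)$. By
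Lemma~\ref{lem:hom}, this makes $Y(C^A)$ an exponential in the
co-Kleisli category, with an evaluation map $QY(A\times C^A)\to YC$
which sends $\spn{(f,g)}$ to $\ev(f,g)$. By the preceding paragraph,
that map is $Y\ev$.
\end{proof}

\subsection{The embedding theorem}
Our main result now follows.

\begin{Thm}\label{thm:main}
Let $\B$ be a bounded cartesian differential category, and $S$ any set
of objects of $\B$. There is an embedding $\B\to\Kl(\UU)$ which
preserves every exponential $C^A$ of $\B$ with $A\in S$. In particular,
every small cartesian differential category has an embedding into
$\Kl(\UU)$ which preserves all of its exponentials.
\end{Thm}
\begin{proof}
Enlarge a bound for $\B$ to one, $\A$, which contains $S$ and is closed
under finite products. Now compose the embeddings of
Proposition~\ref{prop:nerve} and Theorem~\ref{thm:linear}, noting that
$YA=yA$ for $A\in\A$.
\end{proof}

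\begin{Cor}
Every small cartesian closed differential category is equivalent, as
such, to a full subcategory of $\Kl(\UU)$ closed under finite products
and exponentials.
\end{Cor}

Unwinding the constructions, the embedding of a small $\A$ sends an
object $A$ to the module $A[V]$ of terms of type $A$, and a map $f$ to
the sequence of functions
$(x_0,\dots,x_r)\mapsto f^{(r)}(x_0,\dots,x_r)$. Fullness says that
these are the only sequences of functions, symmetric and multilinear in
$x_1,\dots,x_r$, which satisfy~\eqref{eq:kleisli} for our three
operators.

\section{Sharpness of the embedding theorem}\label{sec:sharp}

In this last section, we determine how many operators are needed, and
which large categories can be embedded.

\subsection{The number of operators}
Recall the cartesian differential category $\Poly_k$, whose objects are
natural numbers and whose maps are tuples of polynomials over
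$k$~\cite[Examples~2.5]{GL}. It is already a test case for the whole
theorem.

\begin{Thm}
If $k\neq0$, then the following are equivalent:
\begin{enumerate}[(i)]
\item every small cartesian differential category embeds into
$\Kl(\UU_{m,n})$;
\item $\Poly_k$ embeds into $\Kl(\UU_{m,n})$;
\item $m\geqslant2$ and $n\geqslant1$.
\end{enumerate}
\end{Thm}
\begin{proof}
Assuming~(iii), we can identify $\UU$ with the full subcategory of
$\UU_{m,n}$ on which the surplus $s_i$ act as $1$ and the surplus
$\partial_j$ as $0$. This is closed under biproducts, the monoidal
structure and $Q$, so~(i) follows from Theorem~\ref{thm:main}.
Clearly~(i) implies~(ii).

Suppose that $E$ is an embedding as in~(ii), and that~(iii) fails. Put
$X=E(1)$. The constant polynomial $1$ is a non-zero map from the
terminal object to $1$. It therefore yields a non-zero $c\in X$ which
is fixed by each $s_i$ and killed by each $\partial_j$.

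We claim that there is a non-zero idempotent function $g\colon X\to X$
with $g(0)=0$, which commutes with each $s_i$, and whose values are
killed by each $\partial_j$. If $n=0$, we take the identity. If
$m\leqslant1$, let $s$ be $s_1$, or the identity when $m=0$, and put
\[
g(x)=\begin{cases}0&\text{if $s^jx=0$ for some $j\geqslant0$;}\\ c&\text{otherwise.}\end{cases}
\]
Then $g(sx)=g(x)=sg(x)$ and $g(c)=c$, as required.

By~\eqref{eq:kleisli}, the sequence $\bar g=(g,0,0,\dots)$ is an
endomorphism of $X$ in $\Kl(\UU_{m,n})$. It is non-zero, and satisfies
$\bar g\circ\bar g=\bar g$, $\bar g\circ0=0$ and $\D\bar g=0$. So
$\bar g=Ep$ for a non-zero $p\in k[x]$ with $p\circ p=p$, $p(0)=0$ and
$p'=0$. The last two equations make $p$ divisible by $x^2$, and the
first then makes it divisible by $x^{2^j}$ for every $j$. This is
absurd.
\end{proof}

\subsection{The size condition}
We will use the fact that, under Vop\v enka's principle, every full
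subcategory of a locally presentable category has a small dense
subcategory~\cite[Theorem~6.6]{AR}.

\begin{Thm}\label{thm:size}
For a cartesian differential category $\B$, the following are
equivalent:
\begin{enumerate}[(i)]
\item $\B$ embeds into $\Kl(\UU)$;
\item $\B$ embeds into the co-Kleisli category of some accessible
differential modality;
\item $\B$ embeds into some bounded cartesian differential category.
\end{enumerate}
If Vop\v enka's principle holds, then they are also equivalent to the
boundedness of $\B$.
\end{Thm}
\begin{proof}
Since $\UU$ is a variety and $Q$ preserves filtered colimits, (i)
implies~(ii). That~(ii) implies~(iii) is
Examples~\ref{ex:bounded}(iii), and that~(iii) implies~(i) is
Theorem~\ref{thm:main}. Of course, a bounded $\B$ satisfies~(iii).

Now assume Vop\v enka's principle, and let $E\colon\B\to\Kl(\UU)$ be an
embedding. Having a small dense subcategory, $\Kl(\UU)$ has a fully
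faithful functor to a category of set-valued presheaves. Hence $\B$ has
a small dense subcategory, and it remains to find a set of objects
satisfying~(b) of Definition~\ref{def:bounded}.

For each $r$, the objects of $\UU$ with $r$ chosen elements form a
variety. Its full subcategory on the objects $(EB,x_1,\dots,x_r)$ has a
small dense subcategory. It therefore has a weakly initial set, since
an object receiving no map from the dense subcategory is initial.
Collecting these sets over all $r$, we obtain a set $\A$ of objects of
$\B$ such that any finitely many elements of any $EB$ lie in the image
of a map $h\colon EA\to EB$ of $\UU$ with $A\in\A$.

Each generator of $Q(EB\oplus EB)$ is thus in the image of some
$Q(h\oplus h)$, so the co-Kleisli maps
$T(h\varepsilon)=(h\oplus h)\varepsilon$ are jointly epimorphic. Since
$E$ is an embedding, each $h\varepsilon$ is $Eg$ for some
$g\colon A\to B$, and the corresponding maps $Tg$ are jointly
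epimorphic in $\B$.
\end{proof}

Some size condition is needed whether or not Vop\v enka's principle
holds. We end with an example showing this, adapted from Isbell's
construction of a category which is not concrete~\cite{Isbell}.

\begin{Ex}
Let $k\neq0$. Form the $k$-linear category generated by maps
$f_\alpha\colon A_\alpha\to B$ and $g_\alpha\colon B\to C_\alpha$, for
all ordinals $\alpha$, subject to $g_\alpha f_\beta=0$ when
$\alpha\neq\beta$. Adjoin finite biproducts, and put $\D f=f\pi_1$. We
get a locally small cartesian differential category in which
$g_\alpha f_\alpha\neq0$.

Let $U$ be any functor from it to sets. Then $Uf_\alpha$ and $Uf_\beta$
have the same image for some $\alpha\neq\beta$. The functions
$Ug_\alpha$ and $U0$ agree on this image, so
$U(g_\alpha f_\alpha)=U0$, and $U$ is not faithful. Since $X\mapsto QX$
gives a faithful functor from $\Kl(\UU)$ to sets, this category
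satisfies none of the conditions of Theorem~\ref{thm:size}.
\end{Ex}

\end{document}
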